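\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Norm Kernels and $p$th-Power Classes]{Norm Kernels and the
Galois Module Structure of $p$th-Power Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2004 Min\'a\v{c}, Schultz, and Swallow decomposed the Galois module
$K^\times/K^{\times p}$ for every cyclic extension $K/F$ of degree
$p^n$. We give a short proof of their theorems in full generality.
One application of Hilbert's Theorem~90 computes the kernel of the
norm on $p$th-power classes, and the decomposition is read off from
this kernel and its analogues for the intermediate fields.
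\end{abstract}

\maketitle

For a cyclic extension $K/F$ of degree $p^n$, the group
$K^\times/K^{\times p}$ is a module over a ring with $p^n$ types of
indecomposable modules, yet at most $n+2$ of these types occur in it.
The structure of this module was found for local fields by Faddeev
\cite{F} and Borevi\v{c} \cite{Bo} in the 1960s. In 2003 Min\'a\v{c}
and Swallow treated extensions of degree $p$ of any field with a
primitive $p$th root of unity \cite{MS}, and the following year
Min\'a\v{c}, Schultz, and Swallow settled the general case \cite{MSS}.

The proof in \cite{MSS} is an induction on $n$, with separate base
cases in degrees $p$ and $4$, which passes both to the subextension of
index $p$ and to the top layers of $K/F$. It reaches the two
decomposition theorems through thirteen lemmas and nine propositions.
A shorter induction, with the same base cases, is available in
characteristic $p$ \cite{BLMS}, where no exceptional summand occurs.
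Later work on Galois cohomology \cite{LMSS} and on classes modulo
higher powers of $p$ \cite{MSS2} takes results of \cite{MSS} as input,
and we know of no other proof of the general case.

In this paper we give a direct proof. It needs no base cases, never
restricts a decomposition to a subgroup, and uses nothing from field
theory beyond the Galois correspondence and Hilbert~90. We first state
the results, all of which are due to \cite{MSS} and are numbered as
they are there.

Fix a prime $p$ and a cyclic extension $K/F$ of degree $p^n$, $n\ge1$,
with group $G=\langle\sigma\rangle$. Its intermediate fields are
$F=K_0\subset K_1\subset\dots\subset K_n=K$, and we put
$H_i=\Gal(K/K_i)$. We write the $\Fp[G]$-module
$J=K^\times/K^{\times p}$ additively and set $\rho=\sigma-1$. Square
brackets denote the image in $J$ of an element or subgroup of
$K^\times$. For $0\le i\le n$ let
\begin{equation*}
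    I_i=[K_i^\times],\qquad V_i=[N_{K_i/F}(K_i^\times)],\qquad
    e_i=\dim_{\Fp}V_i/V_{i+1},
\end{equation*}
where $V_{n+1}=0$. The notation $\xi_p\in F$ means that $F^\times$
has an element $\xi_p$ of order $p$. In particular, $\xi_p\notin F$ in
characteristic $p$.

\begin{theorem}\label{th:one}
    If $\xi_p\notin F$, or if $p^n=2$ and
    $-1\notin N_{K/F}(K^\times)$, then
    \begin{equation*}
        J=Y_0\oplus\dots\oplus Y_n
    \end{equation*}
    with each $Y_i$ a direct sum of cyclic modules of dimension $p^i$.
    Moreover, $I_i=J^{H_i}$ for $0\le i\le n$.
\end{theorem}

\begin{corollary}\label{co:one}
    In Theorem~\ref{th:one}, $V_i=(Y_i+\dots+Y_n)^G$, and the free
    $\Fp[G/H_i]$-module $Y_i$ has rank $e_i$.
\end{corollary}

The remaining extensions are those for which
\begin{equation}\tag{E}\label{eq:E}
    \xi_p\in F,\quad\text{and}\quad
    -1\in N_{K/F}(K^\times)\ \text{ if }p^n=2.
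\end{equation}
We agree that $K_{-\infty}^\times=\{1\}$, $I_{-\infty}=I_{-1}=0$, and
$p^{-\infty}=0$.

\begin{definition*}[Exceptional Element]
    Assume \eqref{eq:E}. Let $m=i(K/F)$ be the least
    $i\in\{-\infty,0,\dots,n\}$ for which some $\delta\in K^\times$
    satisfies
    \begin{equation*}
        N_{K/F}(\delta)\notin F^{\times p}\quad\text{and}\quad
        \rho[\delta]\in I_i.
    \end{equation*}
    Any $\delta$ satisfying these conditions with $i=m$ is called
    \emph{exceptional}.
\end{definition*}

Proposition~\ref{pr:exist} will show that $m$ exists and is less than
$n$.

\begin{theorem}\label{th:two}
    Assume \eqref{eq:E}, and let $X$ be the submodule of $J$ generated
    by the class of an arbitrary exceptional element. Then
    \begin{equation*}
        J=X\oplus Y,\qquad Y=Y_0\oplus\dots\oplus Y_n,
    \end{equation*}
    where
    \begin{enumerate}
        \item $\dim_{\Fp}X=p^m+1$;
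        \item each $Y_i$ is a direct sum of cyclic modules of
        dimension $p^i$;
        \item for $0\le i<n$,
        \begin{equation*}
            I_i=\begin{cases}
                \rho X\oplus Y^{H_i}, & i\ge m,\\
                \rho(\sigma^{p^i}-1)^{p^{m-i}-1}X\oplus Y^{H_i}, & i<m.
            \end{cases}
        \end{equation*}
    \end{enumerate}
\end{theorem}

\begin{corollary}\label{co:two}
    In Theorem~\ref{th:two}, $V_i=(Y_i+\dots+Y_n)^G$ for $i>m$, and
    $V_i=(X+Y_i+\dots+Y_n)^G$ for $0\le i\le m$. The rank $r_i$ of
    $Y_i$ over $\Fp[G/H_i]$ is $e_i$ for $i\ne m$, and $1+r_m=e_m$ if
    $m\ge0$.
\end{corollary}

The invariant $m$ can also be recognized from norm equations. Write
$s\dotplus1$ for the successor of $s$ in the list
$-\infty,0,1,\dots,n$.

\begin{theorem}\label{th:three}
    Assume \eqref{eq:E}. For $s\in\{-\infty,0,\dots,n-1\}$ and
    $r=s\dotplus1$, the following are equivalent:
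    \begin{enumerate}
        \item[(a)] $i(K/F)\le s$;
        \item[(b)] $\xi_p\in N_{K/F}(K^\times)
        N_{K_{n-1}/F}(K_s^\times)$;
        \item[(c)] $\xi_p\in N_{K/K_r}(K^\times)$;
        \item[(d)] $N_{K/K_r}(\delta)\notin K_r^{\times p}$ for some
        $[\delta]\in J^{H_r}$.
    \end{enumerate}
    Thus $i(K/F)$ is the least $s$ satisfying any one of {\rm(b)},
    {\rm(c)}, {\rm(d)}.
\end{theorem}

\begin{corollary}\label{co:three}
    Assume \eqref{eq:E} and let $0\le j<n$. Then $i(K/K_j)$ is $m-j$
    if $j\le m$ and is $-\infty$ otherwise. If $j>0$, then
    $i(K_j/F)=-\infty$.
\end{corollary}

(If $K/K_j$ is quadratic and fails \eqref{eq:E}, then $i(K/K_j)$ still
denotes the minimum in the Definition.)

Our proof rests on the following formula for the kernel $Z$ of the map
$N\colon J\to F^\times/F^{\times p}$ induced by $N_{K/F}$:
\begin{equation*}
    Z=\rho J+I_{n-1}.
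\end{equation*}
The hardest part of \cite{MSS} is to show that certain fixed elements
of $J$ are norms, which is done by lengthening cyclic submodules step
by step. The formula lets us work with generators instead. The term
$\rho J$ may be discarded by Nakayama's Lemma, and $I_{n-1}$ is
governed by a formula of the same kind. It follows at once that lifts
of bases of the spaces $V_i/V_{i+1}$, together with at most one further
element, generate $J$.

Several ingredients are borrowed. For $n=1$ the formula is the usual
consequence of Hilbert~90, as used in \cite{MS,MSS,BLMS}. In general it
comes from Lemma~\ref{le:descent}, an explicit form of the classical
injectivity of inflation for cyclic algebras (see \cite[\S30]{R}). The
kernel of the norm on power classes has also been studied by Szyjewski
\cite{Sz}, and Theorem~\ref{th:one} has an analogue for lattices with
the Hilbert~90 property \cite{TW}. From \cite{MS,MSS} we take the idea
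of lifting bases of norm groups and testing independence on fixed
elements. Lemma~\ref{le:radical} is a variant of
\cite[Proposition~1]{MSS}, the elements exhibited in
Proposition~\ref{pr:exist} are those of \cite{MSS}, and the use of
minimality in Proposition~\ref{pr:position} is modeled on that paper.
No result from these sources is assumed.

Section~\ref{se:lemmas} computes the norm kernels.
Theorem~\ref{th:one} is proved in section~\ref{se:one}, and
Theorem~\ref{th:two} in sections~\ref{se:exc} and \ref{se:two}. The
last two sections, on which the decomposition theorems do not depend,
contain the proofs of the corollaries and of Theorem~\ref{th:three}.

\tableofcontents

\section{Notation and Lemmas}\label{se:lemmas}

\subsection{Modules over $\Fp[G]$}

Put $R=\Fp[G]$ and $\sigma_i=\sigma^{p^i}$. For $0\le i\le j\le n$,
polynomial identities over $\Fp$ give $\sigma_i-1=\rho^{p^i}$ and
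$\sum_{0\le c<p^{j-i}}\sigma_i^c=\rho^{p^j-p^i}$ in $R$. The latter sum
acts on $K_j^\times$ as $N_{K_j/K_i}$. Hence
\begin{equation}\label{eq:norms}
    \rho^{p^i}I_i=0,\qquad \rho^{p^j-p^i}I_j\subset I_i,\qquad
    \rho^{p^i-1}I_i=V_i.
\end{equation}

Since $\rho$ is nilpotent, every nonzero $R$-module has a nonzero fixed
element. For the same reason Nakayama's Lemma holds with no finiteness
assumption: if $U\subset M$ are $R$-modules and $M=U+\rho M$, then
iteration gives $M=U$.

A cyclic module $M$ of dimension $d\ge1$ is isomorphic to $R/(\rho^d)$.
Therefore $M^G$ is the line $\rho^{d-1}M$, and
\begin{equation}\label{eq:cyclic}
    M^{H_i}=\rho^{\max(d-p^i,\,0)}M,\qquad
    \rho^{p^i-1}M^{H_i}=\begin{cases}M^G,&d\ge p^i,\\
    0,&d<p^i.\end{cases}
\end{equation}

\subsection{Two Consequences of Hilbert 90}

We let $\Z[G]$ act exponentially on $K^\times$, and we set
$S_i=1+\sigma+\dots+\sigma^{p^i-1}\in\Z[G]$. Then
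$(\sigma-1)S_i=\sigma_i-1$, and $S_i$ acts on $K_i^\times$ as
$N_{K_i/F}$. More generally,
$N_{K_j/K_i}(\gamma^{S_i})=N_{K_j/F}(\gamma)$ for
$\gamma\in K_j^\times$ and $j\ge i$.

\begin{lemma}[Descent Lemma]\label{le:descent}
    Let $0\le i\le j\le n$, and suppose that $\gamma\in K_j^\times$
    and $f\in F^\times$ satisfy $N_{K_j/F}(\gamma)=f^{p^{j-i}}$. Then
    $\gamma=yz^{\sigma-1}$ for some $z\in K_j^\times$ and
    $y\in K_i^\times$ with $N_{K_i/F}(y)=f$.
\end{lemma}

\begin{proof}
    We have $N_{K_j/K_i}(\gamma^{S_i}/f)=1$, so by Hilbert~90
    $\gamma^{S_i}/f=z^{\sigma_i-1}$ with $z\in K_j^\times$. Put
    $y=\gamma/z^{\sigma-1}$. Then $y^{S_i}=f$, and so
    $y^{\sigma_i-1}=f^{\sigma-1}=1$. Thus $y\in K_i^\times$ and
    $N_{K_i/F}(y)=f$.
\end{proof}

The second lemma describes the group
$A=(F^\times\cap K^{\times p})/F^{\times p}$.

\begin{lemma}[Radical Lemma]\label{le:radical}
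    If $\xi_p\notin F$, then $A$ is trivial. If $\xi_p\in F$, then $A$
    has order $p$, and for each $0\le i<n$ there is $w_i\in K^\times$
    such that
    \begin{equation*}
        w_i^{\sigma_i-1}=\xi_p,\qquad w_i^p\in K_i,\qquad
        w_i^{\sigma-1}\in K_i,
    \end{equation*}
    and the class of $N_{K_i/F}(w_i^p)$ generates $A$.
\end{lemma}

\begin{proof}
    Let $k\in K^\times$ with $k^p\in F$. Then $k^{\sigma-1}$ is a
    $p$th root of unity. It lies in $F$, since its degree over $F$ is
    less than $p$ and divides $p^n$. If $\xi_p\notin F$, this forces
    $k\in F$.

    Now let $\xi_p\in F$. As $N_{K/K_i}(\xi_p)=1$, Hilbert~90 provides
    $w_i$ with $w_i^{\sigma_i-1}=\xi_p$, and then $\sigma_i$ fixes
    $w_i^p$ and $w_i^{\sigma-1}$. The element $\alpha=w_i^{S_i}$
    satisfies $\alpha^{\sigma-1}=\xi_p$ and
    $\alpha^p=N_{K_i/F}(w_i^p)$. For $k$ as above, some $k/\alpha^c$
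    is fixed by $\sigma$, so $\alpha^p$ generates $A$. Finally,
    $\alpha^p\notin F^{\times p}$ because $\alpha\notin F$ and
    $\xi_p\in F$.
\end{proof}

\subsection{The Norm Kernels}

Besides $Z=\ker N$, we consider
\begin{equation*}
    Z_i=\{x\in I_i\mid \rho^{p^i-1}x=0\},\qquad 0\le i\le n.
\end{equation*}
For $\gamma\in K_i^\times$, the class $[\gamma]$ lies in $Z_i$ exactly
when $N_{K_i/F}(\gamma)\in K^{\times p}$. In particular
$Z_n=N^{-1}(A)$, so $Z$ is a subspace of codimension at most $1$ in
$Z_n$.

\begin{proposition}[Norm Kernels]\label{pr:kernel}
    We have
    \begin{equation*}
        Z=\rho J+I_{n-1}\qquad\text{and}\qquad
        Z_i=\rho I_i+I_{i-1},\quad 0\le i<n.
    \end{equation*}
\end{proposition}

\begin{proof}
    For $1\le i\le n$ and $\gamma\in K_i^\times$,
    \begin{equation}\label{eq:key}
        N_{K_i/F}(\gamma)\in F^{\times p}\iff
        \gamma\in (K_i^\times)^{\sigma-1}K_{i-1}^\times.
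    \end{equation}
    Indeed, the forward implication is the Descent Lemma, and the
    converse holds because
    $N_{K_i/F}(z^{\sigma-1}y)=N_{K_{i-1}/F}(y)^p$ for
    $z\in K_i^\times$ and $y\in K_{i-1}^\times$. Taking $i=n$ gives
    the formula for $Z$.

    Both sides of the formula for $Z_0$ vanish. For $0<i<n$,
    \eqref{eq:key} gives $\rho I_i+I_{i-1}\subset Z_i$. Conversely,
    let $[\gamma]\in Z_i$ with $\gamma\in K_i^\times$, so that the
    class of $N_{K_i/F}(\gamma)$ lies in $A$. If this class is
    nontrivial, the Radical Lemma lets us make it trivial by
    multiplying $\gamma$ by a power of $w_i^p\in K_i^\times$, which
    does not change $[\gamma]$. Now \eqref{eq:key} applies.
\end{proof}

\section{Lifting Norms and Proof of Theorem~1}\label{se:one}

By \eqref{eq:norms}, $\rho^{p^i-1}$ induces a surjection
$I_i\to V_i/V_{i+1}$. For each $0\le i\le n$, choose any set
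$B_i\subset I_i$ that it maps bijectively onto a basis, and put
\begin{equation*}
    W=\sum_{i=0}^n\ \sum_{b\in B_i}Rb.
\end{equation*}

\begin{proposition}\label{pr:lift}
    For every such choice:
    \begin{enumerate}
        \item the sum defining $W$ is direct, and $\dim_{\Fp}Rb=p^i$
        for $b\in B_i$;
        \item $W^{H_i}=I_i$ for $0\le i<n$;
        \item $J=X+W$ for each submodule $X\subset J$ with
        $Z_n\subset X+Z$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    For each $i$, the elements $\rho^{p^j-1}b$ with $j\ge i$ and
    $b\in B_j$ form a basis of $V_i$. They are killed by $\rho$, so
    $Rb$ has dimension $p^j$ for $b\in B_j$, and the lines $(Rb)^G$
    are independent. The kernel of $\bigoplus Rb\to J$ thus has no
    nonzero fixed element and must vanish. This proves (1).

    Let $0\le i\le n$ and $b\in B_j$. By \eqref{eq:cyclic},
    $(Rb)^{H_i}$ is $Rb$ if $j\le i$ and is $\rho^{p^j-p^i}Rb$ if
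    $j>i$. Hence $W^{H_i}\subset I_i$ by \eqref{eq:norms}. Also by
    \eqref{eq:cyclic}, $\rho^{p^i-1}W^{H_i}=V_i=\rho^{p^i-1}I_i$.
    Therefore
    \begin{equation}\label{eq:span}
        I_i=W^{H_i}+Z_i,\qquad 0\le i\le n.
    \end{equation}

    We obtain (2) for $i=0,1,\dots,n-1$ in turn. At each stage we know
    that $I_{i-1}\subset W^{H_i}$, so \eqref{eq:span} and
    Proposition~\ref{pr:kernel} give $I_i=W^{H_i}+\rho I_i$, and
    Nakayama's Lemma gives $I_i=W^{H_i}$.

    In particular $I_{n-1}\subset W$. For $X$ as in (3) we then have
    \begin{equation*}
        J=W+Z_n=W+X+Z=W+X+\rho J,
    \end{equation*}
    and Nakayama's Lemma applies again.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:one}}]
    We claim that $Z_n=Z$, that is, $N(J)$ meets $A$ trivially. If
    $\xi_p\notin F$, then $A$ itself is trivial. Otherwise $p^n=2$,
    the group $A$ is generated by $w_0^2$, and $N_{K/F}(w_0)=-w_0^2$.
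    Squares in $F^\times$ are norms and $-1$ is not, so no element of
    $w_0^2F^{\times2}$ is a norm. This proves the claim.

    Proposition~\ref{pr:lift}, with $X=0$, now gives $J=W$ and
    $J^{H_i}=I_i$ for $i<n$; the case $i=n$ is trivial. Take
    $Y_i=\bigoplus_{b\in B_i}Rb$.
\end{proof}

\section{Exceptional Elements}\label{se:exc}

In this section and the next we assume \eqref{eq:E}. In our notation,
$m$ is the least $i$ such that $\rho x\in I_i$ for some
$x\in J\setminus Z$. We will use that $p^n-p^{n-1}$ is even, and so at
least $2$, whenever $p^n>2$.

\begin{proposition}\label{pr:exist}
    Exceptional elements exist, $m<n$, and $m=-\infty$ if $p^n=2$. The
    class $x$ of any exceptional element satisfies $\rho^{p^m+1}x=0$
    and $Z_n=\Fp x+Z$.
\end{proposition}

\begin{proof}
    Let $w=w_{n-1}$ and $a=N_{K_{n-1}/F}(w^p)$. By the Radical Lemma,
    $a\in K^{\times p}\setminus F^{\times p}$ and
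    $\rho[w]\in I_{n-1}$. The conjugates of $w$ over $K_{n-1}$ are the
    $\xi_p^cw$, with product $(-1)^{p-1}w^p$. Hence
    \begin{equation*}
        N_{K/F}(w)=(-1)^{p^n-p^{n-1}}a.
    \end{equation*}
    If $p^n>2$, then $[w]\notin Z$, so $m$ exists and $m<n$. If
    $p^n=2$, choose $\theta\in K^\times$ of norm $-1$. Then $\theta w$
    has norm $a$ and $\rho[\theta w]=[a]=0$, so $m=-\infty$.

    In both cases $p^m+1\le p^n-1$. From $\rho x\in I_m$ we get
    $\rho^{p^m+1}x=0$, and therefore $x\in Z_n\setminus Z$. Since $Z$
    has codimension at most $1$ in $Z_n$, the last assertion follows.
\end{proof}

\begin{proposition}\label{pr:position}
    If $m\ge0$ and $x$ is the class of an exceptional element, then
    $\rho^{p^m}x\notin V_{m+1}$.
\end{proposition}

\begin{proof}
    Suppose that $\rho^{p^m}x=\rho^{p^{m+1}-1}y$ with $y\in I_{m+1}$,
    and put
    \begin{equation*}
        u=\rho^{p^{m+1}-p^m-1}y.
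    \end{equation*}
    If $m+1<n$, then $u\in I_{n-1}$. If $m+1=n$, then $u\in\rho J$,
    since $p^n>2$ by Proposition~\ref{pr:exist}. Either way $u\in Z$.

    Now $\rho u\in I_m$ by \eqref{eq:norms}, and $\rho^{p^m}(x-u)=0$.
    Thus $\rho(x-u)$ lies in $Z_m=\rho I_m+I_{m-1}$, and there is
    $v\in I_m\subset Z$ with
    \begin{equation*}
        \rho(x-u-v)\in I_{m-1}.
    \end{equation*}
    As $x-u-v\notin Z$, this contradicts the minimality of $m$. (For
    $m=0$, recall that $I_{-1}=I_{-\infty}$.)
\end{proof}

\section{Proof of Theorem~2}\label{se:two}

\begin{proof}[Proof of Theorem~{\rm\ref{th:two}}]
    Let $x$ be the class of the given exceptional element, so that
    $X=Rx$. We have $\rho^{p^m+1}x=0$, while $\rho^{p^m}x\ne0$ by
    Proposition~\ref{pr:position} or, if $m=-\infty$, because
    $x\notin Z$. This proves (1).

    If $m\ge0$, Proposition~\ref{pr:position} says that
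    $\rho x\in I_m$ has nonzero image in $V_m/V_{m+1}$, so we may
    choose the sets $B_i$ of section~\ref{se:one} with
    $\rho x\in B_m$. If $m=-\infty$, then $\rho x=0$ and we choose
    them arbitrarily. Let $Y_i$ be the sum of the $Rb$ with
    $b\in B_i\setminus\{\rho x\}$, and let $Y=\sum Y_i$. By
    Propositions~\ref{pr:lift} and \ref{pr:exist}, these sums are
    direct, (2) holds, and
    \begin{equation*}
        W=\rho X\oplus Y,\qquad J=X+W=X+Y.
    \end{equation*}

    To see that $X\cap Y=0$, it suffices to check that $Y$ does not
    contain the line $X^G$. If $m\ge0$, this line lies in $\rho X$,
    which meets $Y$ trivially. If $m=-\infty$, it is spanned by
    $x\notin Z$, whereas $Y^G=I_0\subset Z$.

    Finally, $I_i=W^{H_i}=(\rho X)^{H_i}\oplus Y^{H_i}$ for
    $0\le i<n$. The module $\rho X$ is cyclic of dimension $p^m$, so
    by \eqref{eq:cyclic} its $H_i$-fixed part is $\rho X$ for $i\ge m$
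    and $\rho^{p^m-p^i}\rho X$ for $i<m$. In the latter case
    $\rho^{p^m-p^i}=(\sigma^{p^i}-1)^{p^{m-i}-1}$, and we have (3).
\end{proof}

\section{Proofs of Corollaries 1 and 2}

\begin{proof}[Proof of Corollaries~{\rm\ref{co:one}} and
{\rm\ref{co:two}}]
    Take any decomposition as in Theorem~\ref{th:one} or
    \ref{th:two}. We compute $V_i=\rho^{p^i-1}I_i$ summand by summand,
    using \eqref{eq:cyclic}. The summand $Y_j^{H_i}$ of $I_i$
    contributes $Y_j^G$ if $j\ge i$ and $0$ otherwise. In
    Theorem~\ref{th:two} there is one more summand, a submodule of $X$
    of dimension $\min(p^i,p^m)$ for $i<n$ and of dimension
    $p^m+1<p^n$ for $i=n$. It contributes $X^G$ if $i\le m$ and $0$
    otherwise. This gives the formulas for $V_i$.

    Hence $V_i/V_{i+1}\cong Y_i^G$, except that
    $V_m/V_{m+1}\cong X^G\oplus Y_m^G$ in Theorem~\ref{th:two} when
    $m\ge0$. Since the rank of $Y_i$ is $\dim_{\Fp}Y_i^G$, we are
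    done.
\end{proof}

\section{Proofs of Theorem~3 and Corollary~3}

We need a test for an $H_r$-fixed class to come from $K_r$. The
following one combines versions of \cite[Lemmas~5 and 9]{MSS}, and the
explicit $p$th root in its proof is a simple case of the one in
\cite[Lemma~14]{MSS}.

\begin{lemma}[Fixed Class Lemma]\label{le:fixed}
    Let $\xi_p\in F$ and $0\le r<n$, and suppose that
    $\delta^{\sigma_r-1}=\lambda^p$ with $\delta,\lambda\in K^\times$.
    Then $\zeta=N_{K/K_r}(\lambda)$ satisfies $\zeta^p=1$, and
    \begin{equation*}
        \zeta=1\iff[\delta]\in I_r\iff
        N_{K/K_r}(\delta)\in K_r^{\times p}\iff[\delta]\in Z.
    \end{equation*}
\end{lemma}

\begin{proof}
    Taking norms gives $\zeta^p=1$. If $\zeta=1$, then
    $\lambda=z^{\sigma_r-1}$ by Hilbert~90, and $\delta/z^p\in K_r$.
    The second condition implies the third because $r<n$, and the
    third implies the fourth on applying $N_{K_r/F}$.

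    Suppose that $[\delta]\in Z$. Put $d=p^{n-r}$, and write
    $\sum_{0\le c<d}\sigma_r^c=d+(\sigma_r-1)T$ with $T\in\Z[G]$. Then
    $k=\delta^{d/p}\lambda^T$ satisfies
    \begin{equation*}
        k^p=\delta^{d+(\sigma_r-1)T}=N_{K/K_r}(\delta),\qquad
        k^{\sigma_r-1}=\lambda^{d+(\sigma_r-1)T}=\zeta.
    \end{equation*}
    Thus $k^{S_r}$ is a $p$th root of
    $N_{K/F}(\delta)\in F^{\times p}$, and so lies in $F$. Hence
    $\zeta=(k^{S_r})^{\sigma-1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:three}}]
    We first compare (b) and (c), which coincide if $s=-\infty$. For
    $s\ge0$ we have $[K_{n-1}:K_s]=[K:K_r]=p^{n-r}$, and so
    \begin{equation}\label{eq:bc}
        N_{K/F}(\beta)\,N_{K_{n-1}/F}(\gamma)
        =N_{K/K_r}\bigl(\beta^{S_r}N_{K_s/F}(\gamma)\bigr)
    \end{equation}
    for $\beta\in K^\times$ and $\gamma\in K_s^\times$. Hence (b)
    implies (c). Conversely, let $\xi_p=N_{K/K_r}(\lambda)$. Then
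    $N_{K/K_r}(\lambda^{\sigma-1})=1$, so
    $\lambda^{\sigma-1}=\beta^{\sigma_r-1}$ for some
    $\beta\in K^\times$. This means that $\lambda=\beta^{S_r}f$ with
    $f\in F^\times$, whence $\xi_p=N_{K/F}(\beta)f^{p^{n-r}}$. Raising
    to the $p$th power gives $N_{K/F}(\beta^{-p})=f^{p^{n-s}}$. By the
    Descent Lemma $f\in N_{K_s/F}(K_s^\times)$, and \eqref{eq:bc}
    yields (b).

    If $r=n$, then (c) is trivial, and (a) and (d) hold by
    Proposition~\ref{pr:exist}, since (d) says only that $J\ne0$.
    Assume from now on that $r<n$.

    If $\xi_p=N_{K/K_r}(\lambda)$, Hilbert~90 gives $\delta$ with
    $\delta^{\sigma_r-1}=\lambda^p$, and the Fixed Class Lemma gives
    (d). Conversely, for $\delta$ as in (d), the norm $\zeta$ in that
    lemma is a primitive $p$th root of unity, and (c) follows.

    The lemma also shows that $J^{H_r}\cap Z=I_r$ and that (d) is
    equivalent to $J^{H_r}\not\subset Z$. If (a) holds, then
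    $p^m+1\le p^r$, so the class of an exceptional element lies in
    $J^{H_r}\setminus Z$. Conversely, let $x\in J^{H_r}\setminus Z$.
    Then $\rho x\in J^{H_r}\cap Z=I_r$ and $\rho^{p^r}x=0$, so
    $\rho x\in Z_r=\rho I_r+I_s$. Hence $\rho(x-v)\in I_s$ for some
    $v\in I_r\subset Z$, and $m\le s$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{co:three}}]
    By Theorem~\ref{th:three}, $\xi_p\in N_{K/K_r}(K^\times)$ exactly
    when $r\ge m\dotplus1$. If $K/K_j$ satisfies \eqref{eq:E}, the
    same theorem for $K/K_j$ therefore gives
    \begin{equation*}
        i(K/K_j)\dotplus1=\max\bigl((m\dotplus1)-j,\ 0\bigr),
    \end{equation*}
    which is the first assertion. Otherwise $p=2$, $j=n-1>0$, and
    $-1\notin N_{K/K_j}(K^\times)$, so that $m=j$. Here
    $w_j^{\sigma_j-1}=-1\in K_j$, and $N_{K/K_j}(w_j)$ is a nonsquare
    in $K_j$ because $[w_j]\notin Z$, as we saw in the proof of
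    Proposition~\ref{pr:exist}. Thus $i(K/K_j)\le0$, and the Fixed
    Class Lemma excludes the value $-\infty$.

    Finally, let $0<j<n$. Since $N_{K/F}(1)=\xi_p^{p^{n-j}}$, the
    Descent Lemma gives $\xi_p\in N_{K_j/F}(K_j^\times)$; this is one
    direction of Albert's embedding criterion \cite{A}. Hence $K_j/F$
    satisfies \eqref{eq:E}, and $i(K_j/F)=-\infty$ by
    Theorem~\ref{th:three}.
\end{proof}

\end{document}
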